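\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dc}{\mathrm{DC}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\title[A short proof of localization]{A short proof of localization for
quasiperiodic operators with unbounded monotone potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
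We give a short proof of Kachkovskiy's theorem on Anderson localization for
1D quasiperiodic operators with unbounded monotone potentials and Diophantine
frequencies. The large deviation theorem of the earlier proofs is replaced by
a comparison of box determinants at the energies $E$ and $E+i\eta$, with
$\eta>0$ independent of the box.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is about the operators
\begin{equation}\label{h_def}
(H(x)\psi)(n)=\psi(n+1)+\psi(n-1)+f(x+n\alpha)\psi(n)
\end{equation}
on $\ell^2(\Z)$, with phase $x\in X:=\R\setminus(\Z+\alpha\Z)$. For $\gamma>0$,
let $\F(\gamma)$ be the class of $1$-periodic functions
$f\colon\R\setminus\Z\to\R$ such that
\begin{enumerate}
\item[$(\F_1)$] $f$ is continuous on $(0,1)$, with $f(0+)=-\infty$ and
$f(1-)=+\infty$;
\item[$(\F_2)$] $f(y)-f(x)\ge\gamma(y-x)$ whenever $0<x<y<1$;
\item[$(\F_3)$] $\log|f|\in L^1(0,1)$.
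\end{enumerate}

Up to a shift of the phase, the basic example is the Maryland potential
$\lambda\tan\pi x$, $\lambda>0$, for which localization follows from an
explicit solution \cite{GFP,FP,S2}. A class of meromorphic monotone potentials
was treated perturbatively in \cite{BLS}. Jitomirskaya and Kachkovskiy
\cite{JK1} proved localization at all couplings for bounded Lipschitz monotone
potentials, and Kachkovskiy \cite{K} did so for the class $\F(\gamma)$. Their
method was later streamlined and carried to the sharp arithmetic threshold in
\cite{JK2}. For further extensions, see \cite{KZ,JLS,Cao}.

The proofs in \cite{K,JK2} have three stages. First, the eigenvalue counting
function of a box is shown to be nearly independent of $x$, for boxes adapted
to the continued fraction of $\alpha$. Second, this is turned into a large
deviation theorem for determinants. Small, intermediate and large eigenvalues
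are estimated separately, and the large ones have to be cancelled in Cramer's
rule. Third, regular and singular points are analyzed scale by scale. We give
a proof that bypasses the first two stages and reduces the third to a single
box for each lattice point.

For $t\in\R$, write $\|t\|=\dist(t,\Z)$. The frequency $\alpha$ is
Diophantine, $\alpha\in\dc$, if there are $c,\tau>0$ with
\begin{equation}\label{dc_def}
\|k\alpha\|\ge c|k|^{-\tau}\quad\text{for all }k\in\Z\setminus\{0\}.
\end{equation}
The result to be proved is \cite[Theorem 1.1]{K}.

\begin{theorem}\label{main}
Let $\alpha\in\dc$, $\gamma>0$ and $f\in\F(\gamma)$. For almost every $x$, the
operator $H(x)$ has pure point spectrum and all its eigenfunctions decay
exponentially. If $\gamma>2e$, this is true for every $x\in X$.
\end{theorem}

The idea is to leave the real axis. At $z=E+i\eta$, the trivial bound $1/\eta$
on the resolvent makes box determinants supermultiplicative. They therefore
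grow at least at the Lyapunov rate for \emph{every} phase, and large values of
$f$ do no harm, since only lower bounds are needed. The cost of returning to
$E$ is the ratio of the determinants of one box at $z$ and at $E$. Eigenvalues
far from $E$ hardly affect this ratio, and those close to $E$ are handled by
averaging over the position of the box.

\begin{remark}
Apart from textbook facts, we quote only the three classical theorems in
Proposition \ref{classical}, which play the same role in \cite{K}. No result
on monotone potentials is quoted. We do not use continued fractions,
discrepancy estimates, or uniform upper bounds on transfer matrices. We do not
attempt to recover the results of \cite{JK2} for Liouville frequencies.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Lemma \ref{zeros} is essentially
the estimate by ``intersection points'' in \cite[Section 4.1]{JK2}, which
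rests on the monotone eigenvalue curves of \cite{K}. The min--max step in its
proof also appears in \cite[Section 3.1]{Cao}. Both bounds in Corollary
\ref{ids}, and the deduction of Theorem \ref{main} from Theorem \ref{decay},
are due to \cite{JK1,K}. Lemma \ref{growth} uses the standard argument for
Furman's uniform bound \cite{Fu}, with the inequalities reversed. Playing the
boxes around the origin against those around a distant point is Jitomirskaya's
idea \cite{J}. Omitting the nearest orbit point from a logarithmic sum is
familiar from \cite{AJ}. For analytic potentials, one can leave the real axis
in the phase instead of the energy; see, for example, \cite{GJ}. What appears
to be new is the use of Corollary \ref{poisson_cor} and Lemma \ref{good} in
place of a large deviation theorem.
\end{remark}

{\noindent\bf Structure of the paper.} Section 2 fixes notation and lists the
quoted results. Section 3 treats complex energies and uses neither $(\F_2)$
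nor \eqref{dc_def}. Monotonicity enters in Section 4, and the Diophantine
condition in Section 5. These are combined in Section 6. Throughout,
$\alpha\in\dc$ and $f\in\F(\gamma)$ are fixed.

\section{Preliminaries from spectral theory}

For integers $a<b$, let $H_{a,b}(x)$ be the Dirichlet restriction of $H(x)$ to
the sites \emph{strictly between} $a$ and $b$, and let
$$
P_{a,b}(x,z)=\det(H_{a,b}(x)-z),\qquad P_{a,a+1}=1.
$$
For the box $\{1,\dots,n\}$ we write $H_n=H_{0,n+1}$ and $P_n=P_{0,n+1}$. Thus
$P_{a,b}(x,z)=P_{b-a-1}(x+a\alpha,z)$. If $G=(H_{a,b}(x)-z)^{-1}$ exists and
$a<k<b$, then Cramer's rule gives
\begin{equation}\label{cramer}
G(k,k)=\frac{P_{a,k}P_{k,b}}{P_{a,b}},\quad
G(k,a+1)=\pm\frac{P_{k,b}}{P_{a,b}},\quad
G(k,b-1)=\pm\frac{P_{a,k}}{P_{a,b}},
\end{equation}
and every formal solution of $H(x)\psi=z\psi$ satisfies the Poisson formula
\begin{equation}\label{poisson}
\psi(k)=-G(k,a+1)\psi(a)-G(k,b-1)\psi(b).
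\end{equation}

The transfer matrices are
$$
M_n(x,E)=
\begin{pmatrix}E-f(x+n\alpha)&-1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}E-f(x+\alpha)&-1\\1&0\end{pmatrix}.
$$
For $n\ge2$, the four entries of $M_n(x,E)$ are
\begin{equation}\label{entries}
\pm P_{a,b}(x,E),\qquad a\in\{0,1\},\quad b\in\{n,n+1\}.
\end{equation}
By subadditivity and $(\F_3)$, the Lyapunov exponent
$$
L(E)=\lim_{n\to\infty}\frac1n\int_0^1\log\|M_n(x,E)\|\,dx
$$
exists and lies in $[0,\infty)$. The density of states measure is
\begin{equation}\label{dos}
N(S)=\int_0^1\langle\one_S(H(x))e_k,e_k\rangle\,dx,
\qquad S\subset\R\text{ Borel}.
\end{equation}
Here $\{e_k\}$ is the standard basis of $\ell^2(\Z)$. The integral does not
depend on $k$, because translation of the lattice replaces $x$ by $x+\alpha$.

By a \emph{generalized eigenfunction} we mean a non-zero, polynomially bounded
formal solution of the eigenvalue equation.

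\begin{prop}\label{classical}
Let $H$ be the self-adjoint discrete Schr\"odinger operator on $\ell^2(\Z)$
with an arbitrary potential $V\colon\Z\to\R$.
\begin{enumerate}
\item {\rm(Schnol's theorem \cite{Ber,Han}.)} There is a Borel set
$S\subset\R$ with $\one_S(H)=I$ such that $H$ has a generalized eigenfunction
at every $E\in S$.
\item {\rm(Simon--Spencer \cite{SS}.)} If $V$ is unbounded on each of the two
half-lines, then $H$ has no absolutely continuous spectrum.
\item {\rm(Kotani's theorem \cite{Kot,S1}; for unbounded potentials see
\cite{S2} and \cite[Chapter 12]{AW}.)} Suppose $V$ is an ergodic random
potential with $\mathbb E\log(1+|V(0)|)<\infty$. If the Lyapunov exponent
vanishes on a set of positive Lebesgue measure, then $H$ almost surely has
non-empty absolutely continuous spectrum.
\end{enumerate}
\end{prop}

Both half-orbits of an irrational rotation are dense, so by $(\F_1)$ part (2)
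applies to $H(x)$ for every $x\in X$. Part (3) and $(\F_3)$ then give
\begin{equation}\label{ae_positive}
L(E)>0\quad\text{for Lebesgue almost every }E\in\R.
\end{equation}

\section{Preliminaries from dynamics: lower bounds at complex energies}

Fix $E\in\R$ and $0<\eta\le1$, and let $z=E+i\eta$. Box eigenvalues are real,
so
\begin{equation}\label{trivial}
|P_n(x,z)|\ge|P_n(x,E)|,\qquad |P_n(x,z)|\ge\eta^n.
\end{equation}
Since $|G(k,k)|\le1/\eta$, the first identity in \eqref{cramer} gives
\begin{equation}\label{super}
|P_{a,b}(x,z)|\ge\eta\,|P_{a,k}(x,z)|\,|P_{k,b}(x,z)|,\qquad a<k<b.
\end{equation}

\begin{lemma}\label{growth}
For every $\delta>0$ there is $C=C(E,\eta,\delta)$ such that
$$
\eta\,|P_{a,b}(x,z)|\ge C^{-1}e^{(L(E)-\delta)(b-a)}
\quad\text{for all }x\in X\text{ and }a<b.
$$
\end{lemma}

\begin{proof}
We may take $a=0$. Put $u_n(x)=\log(\eta|P_{0,n}(x,z)|)$ for $n\ge1$. By
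\eqref{trivial} and \eqref{super},
$$
u_n(x)\ge n\log\eta,\qquad u_{n+m}(x)\ge u_n(x)+u_m(x+n\alpha).
$$
The cases $k=a+1$ and $k=b-1$ of \eqref{super} show that deleting an end site
of a box multiplies $|P_{a,b}(x,z)|$ by at most $1/\eta$. With \eqref{entries}
and \eqref{trivial}, this gives $\|M_n(x,E)\|\le2\eta^{-2}|P_{0,n+1}(x,z)|$.
Hence $\liminf\frac1n\int_0^1u_n\ge L(E)$, and we can choose $\ell$, and then
$B$, so that $v=\min\{u_\ell,B\}$ satisfies
$$
\int_0^1v(x)\,dx>\ell(L(E)-\delta).
$$
Write $n=s\ell+r$ with $1\le r\le\ell$. Then
$$
u_n(x)\ge\sum_{j=0}^{s-1}v(x+j\ell\alpha)+\ell\log\eta.
$$
The function $v$ is bounded and continuous off a finite subset of $\R/\Z$, so
it is Riemann integrable. As $\ell\alpha$ is irrational, Weyl's
equidistribution theorem shows that the last sum, divided by $s$, tends to
$\int_0^1v$ uniformly in $x$. Therefore $u_n(x)-n(L(E)-\delta)$ is bounded
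below uniformly in $n$ and $x$.
\end{proof}

\begin{cor}\label{poisson_cor}
Let $x\in X$, and let $\psi$ be a formal solution of $H(x)\psi=E\psi$. If
$P_{a,b}(x,E)\ne0$ and $a<k<b$, then, with $\delta$ and $C$ as above,
$$
|\psi(k)|\le C\left|\frac{P_{a,b}(x,z)}{P_{a,b}(x,E)}\right|
\Bigl(e^{-(L(E)-\delta)(k-a)}|\psi(a)|+e^{-(L(E)-\delta)(b-k)}|\psi(b)|\Bigr).
$$
\end{cor}

\begin{proof}
By \eqref{cramer} and \eqref{poisson} at the energy $E$,
$$
|P_{a,b}(x,E)|\,|\psi(k)|\le|P_{k,b}(x,E)|\,|\psi(a)|+|P_{a,k}(x,E)|\,|\psi(b)|.
$$
By \eqref{trivial}, \eqref{super} and Lemma \ref{growth},
$$
|P_{k,b}(x,E)|\le|P_{k,b}(x,z)|\le\frac{|P_{a,b}(x,z)|}{\eta|P_{a,k}(x,z)|}
\le Ce^{-(L(E)-\delta)(k-a)}|P_{a,b}(x,z)|.
$$
The factor $|P_{a,k}(x,E)|$ is estimated in the same way.
\end{proof}

\section{Box eigenvalues and the density of states}

\begin{lemma}\label{zeros}
For every $n\ge1$ and $E\in\R$ there are $\theta_1,\dots,\theta_n\in\R$ with
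the following property. For each $x\in X$, the eigenvalues of $H_n(x)$ can be
listed as $\lambda_1,\dots,\lambda_n$ so that
$$
|\lambda_j-E|\ge\gamma\|x-\theta_j\|,\qquad j=1,\dots,n.
$$
\end{lemma}

\begin{proof}
For $x\in X$ and $t\in\R$, put
$$
J(x)=\sum_{k=1}^n\lfloor x+k\alpha\rfloor,\qquad
\nu(x,t)=J(x)+\#\{\text{eigenvalues of $H_n(x)$ greater than $t$}\}.
$$
Let $x<y$ be in $X$. The matrix $H_n(y)-H_n(x)-\gamma(y-x)I$ is diagonal. By
$(\F_2)$, its $k$-th entry is non-negative unless
$\lfloor y+k\alpha\rfloor>\lfloor x+k\alpha\rfloor$. So its quadratic form is
non-negative on a subspace of codimension at most $J(y)-J(x)$, and the
min--max principle gives
\begin{equation}\label{flow}
\nu(y,t+\gamma(y-x))\ge\nu(x,t),\qquad x<y,\quad t\in\R.
\end{equation}
For $k\in\Z$, define
$$
\theta_k=\inf\{y\in X\colon\nu(y,E)\ge k\}.
$$
These numbers are finite since $J\le\nu\le J+n$, and
$\theta_{k+n}=\theta_k+1$ since $\nu(y+1,E)=\nu(y,E)+n$.

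Now fix $x\in X$. Let $\lambda$ be the $j$-th largest eigenvalue of $H_n(x)$,
and put $k=J(x)+j$ and $\rho=|\lambda-E|/\gamma$. Then $\nu(x,t)\ge k$ if and
only if $t<\lambda$. So, for $y\in X$, inequality \eqref{flow} yields
\begin{align*}
\nu(y,E)&\ge\nu(x,E-\gamma(y-x))\ge k&&\text{if }y>x+\rho,\\
\nu(y,E)&\le\nu(x,E+\gamma(x-y))<k&&\text{if }y<x-\rho.
\end{align*}
As $X$ is dense, $|x-\theta_k|\le\rho$, that is,
$|\lambda-E|\ge\gamma|x-\theta_k|$. When $j$ runs over $1,\dots,n$, the index
$k$ runs over all residues modulo $n$, which gives the required listing.
\end{proof}

\begin{cor}\label{ids}
We have $L(E)\ge\log\frac{\gamma}{2e}$ for all $E\in\R$. The measure $N$ is
absolutely continuous, with density at most $1/\gamma$.
\end{cor}

\begin{proof}
By \eqref{entries} and Lemma \ref{zeros},
$\|M_n(x,E)\|\ge|P_n(x,E)|\ge\prod_{j}\gamma\|x-\theta_j\|$. The first claim
follows because $\int_0^1\log\|t\|\,dt=-\log(2e)$.

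Let $z=E+i\eta$ with $\eta>0$. Lemma \ref{zeros} also gives
$$
\frac1n\int_0^1\im\tr(H_n(x)-z)^{-1}\,dx
\le\int_0^1\frac{\eta\,dt}{\gamma^2\|t\|^2+\eta^2}\le\frac\pi\gamma.
$$
Decoupling $\{1,\dots,n\}$ from its complement changes $(H(x)-z)^{-1}$ by an
operator of rank at most $4$ and norm at most $2/\eta$. By \eqref{dos}, the
left hand side is therefore within $8/(n\eta)$ of
$\im\int(t-z)^{-1}\,dN(t)$. So this last quantity is at most $\pi/\gamma$ in
the whole upper half-plane, and Stieltjes inversion gives the second claim.
\end{proof}

\section{From complex to real energies}

We now find boxes for which the ratio in Corollary \ref{poisson_cor} is small.
Each $\theta_j$ can spoil one position of the box, and its total effect on all
the other positions is small when $\eta$ is small.

\begin{lemma}\label{good}
For every $\delta\in(0,1)$ there is $\eta\in(0,1]$ such that the following
holds for all $E\in\R$, $x\in X$ and $n\ge1$. Any set $A$ of at least
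$(1+\delta)n$ consecutive integers contains an $a$ with
\begin{equation}\label{good_eq}
0<|P_n(x+a\alpha,E+i\eta)|\le e^{\delta n}|P_n(x+a\alpha,E)|.
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi(t)=\log\bigl(1+\frac{\eta}{\gamma t}\bigr)$ is positive
and decreasing for $t>0$. By dominated convergence, we can fix $\eta$ so small
that
$$
\int_0^1\varphi(cs^\tau/2)\,ds\le\delta^2/2,
$$
with $c,\tau$ from \eqref{dc_def}. Since
$|\lambda-E-i\eta|\le|\lambda-E|+\eta$, Lemma \ref{zeros} gives
\begin{equation}\label{ratio}
\log\left|\frac{P_n(x+a\alpha,E+i\eta)}{P_n(x+a\alpha,E)}\right|
\le\sum_{j=1}^n\varphi(\|x+a\alpha-\theta_j\|)
\end{equation}
whenever the distances on the right are all non-zero.

We may assume that $K=\#A$ is finite. Fix $j$, and list $A$ as
$a_0,\dots,a_{K-1}$ so that the distances $d_p=\|x+a_p\alpha-\theta_j\|$ are
non-decreasing. For $p\ge1$, two of the integers $a_0,\dots,a_p$ differ by at
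most $K/p$, and the two corresponding orbit points are within $2d_p$ of each
other on the circle. Hence $2d_p\ge c(p/K)^\tau$ by \eqref{dc_def}, and
\begin{equation}\label{orbit_sum}
\sum_{p=1}^{K-1}\varphi(d_p)\le K\int_0^1\varphi(cs^\tau/2)\,ds\le\delta^2K/2.
\end{equation}
For each $j=1,\dots,n$, delete the corresponding $a_0$ from $A$. At least
$K-n\ge\delta K/2$ elements remain. By \eqref{orbit_sum}, the right hand sides
of \eqref{ratio} for these elements add up to at most $n\delta^2K/2$. So one
of them is at most $\delta n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{theorem}\label{decay}
Let $x\in X$, and let $\psi$ be a generalized eigenfunction of $H(x)$ at an
energy $E\in\R$ with $L(E)>0$. Then
$$
\limsup_{|m|\to\infty}\frac{\log|\psi(m)|}{|m|}\le-L(E).
$$
\end{theorem}

\begin{proof}
Translating $\psi$ and moving $x$ along its orbit, we may assume that
$\psi(0)\ne0$. Write $L=L(E)$. Fix $0<\sigma<1/6$, put
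$\delta=\sigma\min\{1,L/4\}$, and take $\eta$ from Lemma \ref{good}.

Let $m>0$ be large, and put $w=2m$. The interval $[-(1-\sigma)w,\,2\sigma w]$
contains at least $(1+\sigma)w-1\ge(1+\delta)(w-1)$ integers. By Lemma
\ref{good}, one of them, $a$, satisfies \eqref{good_eq} with $n=w-1$. Put
$b=a+w$. Corollary \ref{poisson_cor} gives, for $a<k<b$,
$$
|\psi(k)|\le Ce^{2\delta w}e^{-L\dist(k,\{a,b\})}
\bigl(|\psi(a)|+|\psi(b)|\bigr),
$$
where $C$ does not depend on $m$. Since $|a|,|b|\le2w$ and $\psi$ is
polynomially bounded, we have $C(|\psi(a)|+|\psi(b)|)\le e^{\delta w}$ for
large $m$. Therefore
\begin{equation}\label{inside}
|\psi(k)|\le\exp\Bigl(\tfrac34\sigma Lw-L\dist(k,\{a,b\})\Bigr),
\qquad a<k<b.
\end{equation}

Note that $b\ge\sigma w$. If also $a\le-\sigma w$, then \eqref{inside} gives
$|\psi(0)|\le e^{-\sigma Lw/4}$, which is false for large $m$. Hence
$|a|\le2\sigma w$. It follows that $a<m<b$ and
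$\dist(m,\{a,b\})\ge m-2\sigma w$, and \eqref{inside} gives
$$
|\psi(m)|\le e^{-(1-6\sigma)L|m|}.
$$
For $m<0$, put $w=2|m|$ and use Lemma \ref{good} to choose the box with
$b=a+w\in[-2\sigma w,\,(1-\sigma)w]$. The same argument shows that
$|b|\le2\sigma w$ and gives the same bound. Finally, let $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z=\{E\in\R\colon L(E)=0\}$, a Borel set. By \eqref{ae_positive} and
Corollary \ref{ids}, $N(Z)=0$. Applying \eqref{dos} for every $k$, we obtain
\begin{equation}\label{null}
\one_Z(H(x))=0
\end{equation}
for almost every $x$. If $\gamma>2e$, then $Z$ is empty by Corollary
\ref{ids}, so \eqref{null} holds for every $x\in X$.

Fix $x\in X$ satisfying \eqref{null}, and take $S$ from Proposition
\ref{classical}(1). By Theorem \ref{decay}, every $E\in S\setminus Z$ has a
generalized eigenfunction in $\ell^2(\Z)$, and so is an eigenvalue of $H(x)$.
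Thus $S\setminus Z$ is countable and $\one_{S\setminus Z}(H(x))=I$, so the
spectrum is pure point. By \eqref{null}, no eigenvalue lies in $Z$. Hence
Theorem \ref{decay} applies to every eigenfunction and shows that it decays
exponentially.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman, S. Warzel, \emph{Random Operators: Disorder Effects
on Quantum Spectra and Dynamics}, Grad. Stud. Math. 168, Amer. Math. Soc.,
2015.

\bibitem{AJ} A. Avila, S. Jitomirskaya, \emph{The Ten Martini Problem}, Ann.
of Math. 170 (2009), 303--342.

\bibitem{BLS} J. Bellissard, R. Lima, E. Scoppola, \emph{Localization in
$\nu$-dimensional incommensurate structures}, Comm. Math. Phys. 88 (1983),
465--477.

\bibitem{Ber} Yu. M. Berezanskii, \emph{Expansions in Eigenfunctions of
Selfadjoint Operators}, Transl. Math. Monogr. 17, Amer. Math. Soc., 1968.

\bibitem{Cao} H. Cao, \emph{Arithmetic localization for quasiperiodic
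long-range operators with monotone potentials}, arXiv:2610.39448.

\bibitem{FP} A. Figotin, L. Pastur, \emph{An exactly solvable model of a
multidimensional incommensurate structure}, Comm. Math. Phys. 95 (1984),
401--425.

\bibitem{Fu} A. Furman, \emph{On the multiplicative ergodic theorem for
uniquely ergodic systems}, Ann. Inst. H. Poincar\'e Probab. Statist. 33
(1997), 797--815.

\bibitem{GJ} L. Ge, S. Jitomirskaya, \emph{Supercritical Anderson localization
for Diophantine frequencies}, arXiv:2612.25132.

\bibitem{GFP} D. Grempel, S. Fishman, R. Prange, \emph{Localization in an
incommensurate potential: an exactly solvable model}, Phys. Rev. Lett. 49
(1982), 833--836.

\bibitem{Han} R. Han, \emph{Shnol's theorem and the spectrum of long range
operators}, Proc. Amer. Math. Soc. 147 (2019), 2887--2897.

\bibitem{J} S. Jitomirskaya, \emph{Metal-insulator transition for the almost
Mathieu operator}, Ann. of Math. 150 (1999), 1159--1175.

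\bibitem{JK1} S. Jitomirskaya, I. Kachkovskiy, \emph{All couplings
localization for quasiperiodic operators with monotone potentials}, J. Eur.
Math. Soc. 21 (2019), 777--795.

\bibitem{JK2} S. Jitomirskaya, I. Kachkovskiy, \emph{Sharp arithmetic
localization for quasiperiodic operators with monotone potentials},
arXiv:2407.00703.

\bibitem{JLS} S. Jitomirskaya, N. Levi, T. Stoiber, \emph{(Sharp arithmetic)
localization beyond transversality}, arXiv:2610.17139.

\bibitem{K} I. Kachkovskiy, \emph{Localization for quasiperiodic operators
with unbounded monotone potentials}, J. Funct. Anal. 277 (2019), 3467--3490;
arXiv:1807.00732.

\bibitem{KZ} J. Kerdboon, X. Zhu, \emph{Anderson localization for
Schr\"odinger operators with monotone potentials over circle homeomorphisms},
J. Spectr. Theory 14 (2024), 1623--1646.

\bibitem{Kot} S. Kotani, \emph{Ljapunov indices determine absolutely
continuous spectra of stationary random one-dimensional Schr\"odinger
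operators}, in: Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984,
225--247.

\bibitem{S1} B. Simon, \emph{Kotani theory for one dimensional stochastic
Jacobi matrices}, Comm. Math. Phys. 89 (1983), 227--234.

\bibitem{S2} B. Simon, \emph{Almost periodic Schr\"odinger operators IV. The
Maryland model}, Ann. Physics 159 (1985), 157--183.

\bibitem{SS} B. Simon, T. Spencer, \emph{Trace class perturbations and the
absence of absolutely continuous spectra}, Comm. Math. Phys. 125 (1989),
113--125.

\end{thebibliography}
\end{document}
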